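\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=.9in]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\begin{document}

\title{An Exact Formula for Defective Edge Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi'_d(G)$ be the least number of subgraphs of maximum degree at most $d$ into which a loopless multigraph $G$ can be decomposed. The maximum degree and the $d$-defective density give the lower bound $\max\{\lceil\Delta(G)/d\rceil,\Gamma_d(G)\}$. For odd $d\ge3$, we prove that
\[
\chi'_d(G)=\max\left\{\left\lceil\frac{\Delta(G)}d\right\rceil,\Gamma_d(G)\right\}
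\]
unless $G$ has nine pairwise disjoint overfull sets. In particular, the formula holds for every multigraph without nine vertex-disjoint odd cycles, and for every simple graph with fewer than $9(\Delta(G)+1)$ vertices. The latter is a defective counterpart of the Overfull Conjecture, valid for graphs of every order. The constant nine is best possible in all three statements. The proof rests on a new packing theorem for $T$-joins.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, multigraphs are finite and have no loops. We write $\Delta(G)$, $\mu(G)$ and $g_0(G)$ for the maximum degree, the maximum edge multiplicity and the odd girth of $G$, and $e_G(X)$ for the number of edges with both ends in $X$. A \textit{$(k,d)$-edge coloring} of $G$ assigns one of $k$ colors to each edge so that no color occurs more than $d$ times at a vertex. The \textit{$d$-defective chromatic index} $\chi'_d(G)$ is the smallest $k$ for which such a coloring exists. The \textit{$d$-defective density} is
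\[
\Gamma_d(G):=\max\left\{\left\lceil\frac{e_G(X)}{\lfloor d|X|/2\rfloor}\right\rceil: X\subseteq V(G),\ |X|\ge3\right\},
\]
taken to be $0$ if $|V(G)|\le2$. Counting the edges of one color at a vertex or inside a set shows that $\chi'_d(G)$ is at least
\[
\Lambda_d(G):=\max\{\lceil\Delta(G)/d\rceil,\Gamma_d(G)\}.
\]

When is this lower bound the true value? By a theorem of Hakimi and Kariv~\cite{HK}, it is when $d$ is even or $G$ is bipartite. For odd $d$, computing $\chi'_d(G)$ is NP-hard even for simple regular graphs~\cite{AAH}. Call $X\subseteq V(G)$ \textit{overfull} if $|X|$ is odd and $2e_G(X)>\Delta(G)(|X|-1)$. Our main result says that for odd $d\ge3$ the bound can fail only in the presence of many overfull sets.

\begin{theorem}\label{main}
Let $G$ be a multigraph, let $d\ge3$ be odd, and let $k:=\Lambda_d(G)$. If $\chi'_d(G)>k$, then there are nine pairwise disjoint sets $X\subseteq V(G)$ of odd size, each satisfying
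\[
2e_G(X)>k(d|X|-3).
\]
In particular, $\chi'_d(G)=\Lambda_d(G)$ unless $G$ has nine pairwise disjoint overfull sets.
\end{theorem}

Nine cannot be replaced by ten, for any odd $d\ge3$ and any $k\ge3$. Nothing similar holds for $d=1$: the Petersen graph with one vertex deleted has no overfull set, yet its chromatic index exceeds $\Lambda_1$.

The best known general estimates for $\chi'_d(G)$ are upper bounds. Aboulker, Aubian, and Huang~\cite{AAH} extended Shannon's theorem to odd $d$, and Chen and Fiujlaali sharpened their result as follows.

\begin{theorem}[Chen and Fiujlaali~\cite{CF}]\label{girth}
If $d$ is odd and $G$ is a non-bipartite multigraph, then
$
\chi'_d(G)\le\left\lceil\frac{g_0(G)\Delta(G)-1}{dg_0(G)-1}\right\rceil.
$
\end{theorem}

They used Theorem~\ref{girth} to verify, for large odd girth, a conjecture whose case $d=1$ is the Goldberg--Seymour theorem~\cite{CJZ}.

\begin{conjecture}[Aboulker, Aubian, and Huang~\cite{AAH}]\label{dgs}
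For every multigraph $G$ and every $d\ge1$, we have $\chi'_d(G)\le\max\{\Gamma_d(G),\lceil(\Delta(G)+1)/d\rceil\}$.
\end{conjecture}

If $d$ divides $\Delta(G)$ and $\Gamma_d(G)\le\Delta(G)/d$, then Conjecture~\ref{dgs} still allows two values of $\chi'_d(G)$. Exact results that cover this case have needed restrictive hypotheses. For example, Cao, Liu, and Wang~\cite{CLW} proved $\chi'_d(G)=\Lambda_d(G)$ when the underlying simple graph is outerplanar. An overfull set spans an odd cycle, so Theorem~\ref{main} gives the same equality for every multigraph without nine vertex-disjoint odd cycles, and hence whenever $|V(G)|<9g_0(G)$.

For $d=1$, the best known prediction of an exact value concerns dense graphs. It is the Overfull Conjecture; see Chen, Folz, and Shan~\cite{CFS} for recent results on it.

\begin{conjecture}[Chetwynd and Hilton~\cite{CH}]\label{overfull}
If $G$ is a simple graph and $\Delta(G)>|V(G)|/3$, then $\chi'_1(G)=\Lambda_1(G)$.
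\end{conjecture}

Theorem~\ref{main} settles the corresponding question for every odd $d\ge3$. If $G$ is simple and $m$ is the least odd integer greater than $\Delta(G)$, then
\[
\chi'_d(G)=\Lambda_d(G)\qquad\text{whenever}\qquad |V(G)|<9m,
\]
and for every $\Delta\ge3d$ divisible by $d$ there is an exception with exactly $9m$ vertices.

We derive Theorem~\ref{main} from a result on $T$-joins. A \textit{graft} $(H,T)$ is a multigraph $H$ with a set $T\subseteq V(H)$ of even size, whose members are \textit{terminals}. A vertex set is \textit{odd} if it contains an odd number of terminals, and \textit{even} otherwise. A \textit{$T$-join} is an edge set whose vertices of odd degree are exactly the terminals. A \textit{$k$-packing} is a partition of $E(H)$ into $k$ $T$-joins. Let $d_H(X)$ be the number of edges leaving $X$. We call $(H,T)$ a \textit{$k$-graft} if
\begin{itemize}
\item every terminal has degree congruent to $k$ modulo $2$, and every other vertex has even degree;
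\item $d_H(X)\ge k$ for every odd set $X$.
\end{itemize}
Both conditions are necessary for a $k$-packing. In a $k$-graft, an odd set $X$ is \textit{small} if $d_H(X)<3k$.

\begin{theorem}\label{joins}
Every $k$-graft without ten pairwise disjoint small sets has a $k$-packing.
\end{theorem}

Cohen and Lucchesi~\cite{CL} proved that every $k$-graft with $|T|\le8$ has a $k$-packing. Theorem~\ref{joins} contains their result and allows any number of terminals. At the other extreme, packings are known to exist when all odd sets have large cuts: DeVos and Seymour~\cite{DS} require $2k$ edges, and Thomassen~\cite{Tho} and Hasanvand~\cite{Has} give related factorization theorems. We do not treat grafts with many small sets. In particular, we do not prove Conjecture~\ref{dgs} in general, nor Rizzi's conjecture (see~\cite{DS}) that $k+2$ edges in every odd cut suffice.

The last step of our proof follows the recoloring argument with which Jiang, Ma, and Shi~\cite{JMS} proved Seymour's conjecture on planar $r$-graphs. We adapt it to graphs having vertices of degree $3k$ as well as $k$.

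Section~\ref{pre} collects the tools, including a min--max lemma for small sets, and ends with the extremal examples. Section~\ref{main-result} contains the proofs of Theorems~\ref{joins} and~\ref{main}, followed by the applications.

\section{Preliminaries}\label{pre}

For a vertex set $X$ of a multigraph $H$, let $\overline X:=V(H)\setminus X$, and let $\partial(X)$ be the set of edges between $X$ and $\overline X$. For $F\subseteq E(H)$, put $d_F(X):=|F\cap\partial(X)|$. For a function $f$ on $V(H)$, put $f(X):=\sum_{v\in X}f(v)$. An \textit{$f$-factor} is an edge set with degree $f(v)$ at every vertex $v$. We use the standard relations
\begin{align}
d_H(X)+d_H(Y)&\ge d_H(X\cap Y)+d_H(X\cup Y),\label{sub}\\
d_H(X)+d_H(Y)&=d_H(X\setminus Y)+d_H(Y\setminus X)+2c(X,Y),\label{posi}
\end{align}
where $c(X,Y)$ counts the edges between $X\cap Y$ and $\overline{X\cup Y}$.

If $J$ is a $T$-join, then $d_J(X)$ is odd exactly when $X$ is odd. In a $k$-graft, $d_H(X)\equiv k\pmod 2$ for odd $X$, and $d_H(X)$ is even for even $X$. The graft $H/X$ arises by identifying $X$ to one vertex and deleting loops; the new vertex is a terminal if and only if $X$ is odd. Cuts of $H/X$ are cuts of $H$. Hence contraction preserves the property of being a $k$-graft without ten pairwise disjoint small sets.

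We need three known theorems. The first two are classical.

\begin{theorem}[Nash-Williams~\cite{NW}; Tutte~\cite{Tut}]\label{trees}
A multigraph has $r$ edge-disjoint spanning trees if and only if, for every partition of its vertex set into $p$ parts, at least $r(p-1)$ edges join different parts.
\end{theorem}

\begin{theorem}[Edmonds and Johnson; see {\cite[Chapter 33]{Sch}}]\label{polytope}
Let $f\colon V(H)\to\mathbb Z_{\ge0}$. The convex hull of the $f$-factors of $H$ consists of the vectors $x\in[0,1]^{E(H)}$ such that $\sum_{e\in\partial(v)}x_e=f(v)$ for every vertex $v$, and
\[
\sum_{e\in\partial(X)\setminus F}x_e+\sum_{e\in F}(1-x_e)\ge1
\]
whenever $X\subseteq V(H)$, $F\subseteq\partial(X)$, and $f(X)+|F|$ is odd.
\end{theorem}

The third concerns vertex colorings of digraphs, which need not be proper.

\begin{theorem}[Jiang, Ma, and Shi {\cite[Lemma 2.1]{JMS}}]\label{recolor}
Let $D$ be a digraph with a directed $(s,t)$-walk, and let $\varphi\colon V(D)\to\{1,2,3,4\}$. Then there is a map $\psi\colon V(D)\to\{1,2,3,4\}$ such that
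\begin{enumerate}
\item[(i)] whenever $ab$ and $ba$ are both arcs, $\psi(a)=\psi(b)$ if and only if $\varphi(a)=\varphi(b)$;
\item[(ii)] some directed $(s,t)$-walk uses at most three colors under $\psi$.
\end{enumerate}
\end{theorem}

The next two lemmas translate defective colorings into packings. Parity-preserving exchanges and an auxiliary vertex are used in a similar way in~\cite{CLW}; see also~\cite{Has}.

\begin{lemma}\label{balance}
If a graft $(H,T)$ has a $k$-packing, then it has one with the following property. Whenever $d_H(v)=kr$ for an integer $r$ that is odd exactly when $v\in T$, every class has degree $r$ at $v$.
\end{lemma}

\begin{proof}
Choose a $k$-packing $J_1,\ldots,J_k$ minimizing $\sum_{i,v}d_{J_i}(v)^2$. Suppose that the degrees of $J_i$ and $J_j$ differ by at least $4$ at some vertex, and let $C$ be the component of $J_i\cup J_j$ containing it. Every vertex $v$ of $C$ has even degree $2a(v)$ in $C$. Let $R$ consist of the terminals of $C$ with $a(v)$ even and the other vertices of $C$ with $a(v)$ odd. Since $V(C)$ is an even set and $\sum_v a(v)=|E(C)|$, we have $|R|\equiv|E(C)|\pmod2$.

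Take an Euler tour of $C$, and mark one passage through each vertex of $R$. Redistribute the edges between $J_i$ and $J_j$ along the tour, changing class at every unmarked passage and keeping it at every marked one. The number of changes is even, so this is consistent. The two new degrees are both $a(v)$ if $v\notin R$, and are $a(v)-1$ and $a(v)+1$ if $v\in R$. They have the required parity and are as equal as that parity permits. Thus the sum of squares decreases, a contradiction.

So at each vertex the degrees of the classes differ by at most $2$. If they all have the parity of their average $r$, then they all equal $r$.
\end{proof}

Let $G$ be a multigraph, and let $f\colon V(G)\to\mathbb Z_{>0}$ satisfy $d_G(v)\le kf(v)$ for all $v$. Form $G^+$ by adding a vertex $z$ joined to each $v$ by $kf(v)-d_G(v)$ edges. The terminals of $G^+$ are the vertices with $f(v)$ odd, together with $z$ if $f(V(G))$ is odd. Then
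\begin{equation}\label{plus}
d_{G^+}(X)=kf(X)-2e_G(X)\qquad\text{for all }X\subseteq V(G).
\end{equation}

\begin{lemma}\label{reduction}
The graft $G^+$ is a $k$-graft if and only if $2e_G(X)\le k(f(X)-1)$ for every $X\subseteq V(G)$ with $f(X)$ odd. It has a $k$-packing if and only if $G$ has an edge coloring with $k$ colors in which each color occurs at most $f(v)$ times at each vertex $v$.
\end{lemma}

\begin{proof}
Every cut of $G^+$ has a side avoiding $z$, so the first assertion follows from~\eqref{plus}. Given a coloring of $G$, color the edges $vz$ so that each color occurs exactly $f(v)$ times at $v$. The color classes are then $T$-joins. Conversely, a packing given by Lemma~\ref{balance} restricts to the required coloring.
\end{proof}

Spanning trees allow us to contract dense sets, as in Jaeger's proof~\cite{Jae} that $4$-edge-connected graphs have nowhere-zero $4$-flows.

\begin{lemma}\label{contract}
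Let $(H,T)$ be a $k$-graft. If $H[X]$ has $k-1$ edge-disjoint spanning trees and $H/X$ has a $k$-packing, then $H$ has a $k$-packing.
\end{lemma}

\begin{proof}
Regard the classes $J_1,\ldots,J_k$ as edge sets of $H$. For $i<k$, the vertices at which $J_i$ has the wrong parity form a subset of $X$ of even size. This subset is the set of odd-degree vertices of some subgraph of the $i$th tree; add that subgraph to $J_i$. By the parity condition on the degrees of $H$, the edges outside these $k-1$ $T$-joins form another $T$-join.
\end{proof}

Minimal small sets need not be disjoint. Nevertheless, they satisfy a min--max relation, which will let us keep track of them while splitting off edges.

\begin{lemma}\label{hitting}
If a $k$-graft $(H,T)$ has no $w+1$ pairwise disjoint small sets, then some set of at most $w$ terminals meets every small set.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the family of inclusion-minimal small sets. If $S$ is small and $X\in\mathcal M$, then
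\begin{enumerate}
\item[(a)] if $S\cap X$ is odd, then $S\cup X$ is small;
\item[(b)] if $S\cap X$ is even, then $S\setminus X$ is small.
\end{enumerate}
In (a) we may assume $X\not\subseteq S$. Then $S\cap X$ is a proper odd subset of $X$, so $d_H(S\cap X)\ge3k>d_H(X)$, and~\eqref{sub} gives $d_H(S\cup X)<d_H(S)$. In (b) we may assume $S\cap X\ne\emptyset$. Then $X\setminus S$ is a proper odd subset of $X$, and~\eqref{posi} gives $d_H(S\setminus X)<d_H(S)$.

Call a nonempty subfamily of $\mathcal M$ \textit{connected} if its intersection graph is connected. We show by induction on $m$ that the union $U$ of a connected subfamily of size $m$ is small, and in particular odd. Let $m\ge2$. Choose a member $Y_1$ whose removal leaves a connected subfamily, and let $U'$ be the union of that subfamily. By induction $U'$ is small. If $U'\cap Y_1$ is odd, we are done by (a). Otherwise $U\setminus Y_1=U'\setminus Y_1$ is small by (b).

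In that case, order the members as $Y_1,\ldots,Y_m$ so that every initial segment is connected, and put $P_j:=Y_1\cup\cdots\cup Y_j$. By induction $P_1,\ldots,P_{m-1}$ are odd. For $j\le m-2$, the set $(U\setminus P_j)\cap Y_{j+1}=P_{j+1}\setminus P_j$ is therefore even. Applying (b) repeatedly, we find that $U\setminus P_{m-1}$ is small. This is a proper subset of $Y_m$, a contradiction.

Next, any $m$ pairwise intersecting members of $\mathcal M$ have an odd common intersection. Indeed, by induction the $2^m-2$ intersections of nonempty proper subfamilies are odd. The union is odd, so inclusion--exclusion modulo $2$ gives the assertion.

Finally, the intersection graph of $\mathcal M$ is chordal. For if $m\ge4$ members formed an induced cycle, then inclusion--exclusion would show that their union contains $m+m\equiv0\pmod 2$ terminals. Chordal graphs are perfect, so $\mathcal M$ can be covered by at most $w$ cliques. The members of each clique have a common terminal, and these terminals meet every small set.
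\end{proof}

We close this section by showing that Theorems~\ref{main} and~\ref{joins} are sharp. Fix $k\ge3$ and an odd $d\ge3$. Let $M$ be a perfect matching of the Petersen graph, and form $P_k$ by adding $k-3$ copies of each edge of $M$, as in Meredith~\cite{Mer}. With every vertex a terminal, $P_k$ is a $k$-graft. A $k$-packing of $P_k$ would consist of perfect matchings. Every perfect matching of the Petersen graph contains either none or four of the ten edges outside $M$, so there is no $k$-packing. Thus ten is best possible in Theorem~\ref{joins}.

A \textit{block} is a $k$-edge-connected multigraph $B$ of odd order with $\Delta(B)\le kd$ and $\sum_{v\in V(B)}(kd-d_B(v))=k$. Replace nine vertices of $P_k$ by copies of $B$, distributing the incident edges so that every vertex of these copies has degree $kd$. Delete the tenth vertex, and call the result $G(B)$.

\begin{lemma}\label{sharp}
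For every block $B$, the multigraph $G:=G(B)$ satisfies $\Delta(G)=kd$ and $\Lambda_d(G)=k<\chi'_d(G)$.
\end{lemma}

\begin{proof}
Clearly $\Delta(G)=kd$. Take $f\equiv d$. Then $G^+$ is $G$ with the tenth vertex restored. An odd set of $G^+$ either splits a copy of $B$ or corresponds to an odd set of $P_k$. In both cases at least $k$ edges leave it, so $\Gamma_d(G)\le k$ by Lemma~\ref{reduction}. A $(k,d)$-edge coloring of $G$ would give a $k$-packing of $G^+$, and contracting the copies of $B$ would give a $k$-packing of $P_k$.
\end{proof}

Two kinds of blocks are useful.
\begin{itemize}
\item For odd $g\ge3$, take a cycle $v_1v_2\cdots v_gv_1$, and give the edge $v_iv_{i+1}$ multiplicity $k(d-1)/2$ for odd $i$ and $k(d+1)/2$ for even $i$, where $v_{g+1}=v_1$. For $g\in\{3,5\}$, the multigraph $G(B)$ has odd girth $g$ and $9g$ vertices. It therefore has neither ten vertex-disjoint odd cycles nor ten disjoint overfull sets.
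\item If $k$ is even, delete a matching of size $k/2$ from $K_{kd+1}$. If $k$ is odd, delete from $K_{kd+2}$ the edges of $k$ disjoint three-vertex paths and a perfect matching on the remaining vertices. These blocks are $k$-edge-connected, since a simple graph with minimum degree at least half its order has edge-connectivity equal to its minimum degree. Now $G(B)$ is simple and has $9m$ vertices, where $m$ is the least odd integer greater than $kd$.
\end{itemize}

\section{Proof of the main result}\label{main-result}

\begin{proof}[Proof of Theorem~\ref{joins}]
Suppose that there is a counterexample $(H,T)$. Choose it with $k$ minimum, then with $n:=|V(H)|$ minimum, then with $|E(H)|$ minimum, and finally with $\mu(H)$ maximum. If $k=1$, then $E(H)$ is itself a $T$-join, so $k\ge2$. The multigraph $H$ has an edge. It has no isolated vertex, since such a vertex would not be a terminal and could be deleted. By Lemma~\ref{hitting}, some $W\subseteq T$ with $|W|\le9$ meets every small set.

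We first show that the vertices of $W$ have degree $k$, that all other vertices have degree $3k$, and that $n\le14$. It then suffices to find a factor whose removal leaves a $(k-1)$-graft. A count does this when the multiplicities are low. Otherwise we switch two edges, pack the resulting graft, and obtain the factor from Theorem~\ref{recolor}.

\begin{claim}\label{sparse}
If $|X|\ge2$, then $e_H(X)\le(k-1)(|X|-1)-1$. In particular, $\mu(H)\le k-2$ and $k\ge3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{sparse}]
Otherwise, let $X$ be minimal with $|X|\ge2$ and $e_H(X)\ge(k-1)(|X|-1)$. In a partition of $X$ into $p\ge2$ parts, at most $(k-1)(|X|-p)$ edges lie inside parts. Hence $H[X]$ has $k-1$ edge-disjoint spanning trees by Theorem~\ref{trees}. The graft $H/X$ has a $k$-packing by the choice of $n$, and Lemma~\ref{contract} gives a contradiction.
\end{proof}

Define $f(v):=1$ for $v\in W$ and $f(v):=3$ for $v\notin W$. The next claim uses the splitting-off method; compare~\cite{Zha}.

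\begin{claim}\label{degrees}
We have $T=V(H)$ and $d_H(v)=kf(v)$ for every $v$. Moreover,
\begin{equation}\label{strong}
d_H(X)\ge(k+2)|X|+2k\qquad\text{if }X\cap W=\emptyset\text{ and }|X|\ge2.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{degrees}]
For an odd set $X$, let $\rho(X):=3k$ if $X\cap W=\emptyset$ or $W\subseteq X$, and let $\rho(X):=k$ otherwise. Then $\rho(X)=\rho(\overline X)$, and $d_H(X)-\rho(X)$ is even and nonnegative. Call $X$ \textit{tight} if $d_H(X)=\rho(X)$.

If $X$, $Y$ and $X\cap Y$ are odd, then
\[
\rho(X)+\rho(Y)\le\rho(X\cap Y)+\rho(X\cup Y).
\]
To see this, note that if one of $X,Y$ avoids $W$, then so does $X\cap Y$, and if both do, then so does $X\cup Y$. The same holds for containing $W$, with intersection and union exchanged. Applying the inequality to $X$ and $\overline Y$, we get $\rho(X)+\rho(Y)\le\rho(X\setminus Y)+\rho(Y\setminus X)$ when $X$ and $Y$ are odd and $X\cap Y$ is even.

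Let $v$ be a vertex. It has degree at least $2$. For distinct edges $va$ and $vb$, replace them by an edge $ab$, or simply delete them if $a=b$. A $k$-packing of the new graft would give one of $H$. By the choice of $|E(H)|$, some odd set $X$ must now have fewer than $\rho(X)$ leaving edges. We may assume that $v\notin X$, and then $X$ is tight in $H$ and contains $a$ and $b$.

Fix the edge $va$, and let $X$ and $Y$ be tight sets containing $a$ but not $v$. The edge $va$ shows that $c(X,Y)\ge1$, so by~\eqref{posi} the set $X\cap Y$ cannot be even. Thus $X\cap Y$ is odd, and $X\cup Y$ is tight by~\eqref{sub}. Taking unions, we obtain a tight set $X_v$ that avoids $v$ and contains all its neighbors.

If $v\notin T$, then $X_v\cup\{v\}$ is odd, has the same value of $\rho$ as $X_v$, and has a smaller cut. This is impossible, so $T=V(H)$. Also $d_H(v)\le d_H(X_v)\le3k$. Hence every vertex outside $W$ has degree exactly $3k$, and~\eqref{strong} follows from Claim~\ref{sparse}:
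\[
d_H(X)=3k|X|-2e_H(X)\ge3k|X|-2(k-1)(|X|-1)+2=(k+2)|X|+2k.
\]
Finally, suppose that $v\in W$ and $d_H(v)>k$. Then $d_H(X_v)=\rho(X_v)=3k$. Since $v\in W\setminus X_v$, the set $X_v$ avoids $W$, and so $|X_v|=1$ by~\eqref{strong}. Thus more than $k$ parallel edges meet $v$, contrary to Claim~\ref{sparse}.
\end{proof}

From now on, odd sets are the sets of odd size, and $n$ is even. Let $h:=n-|W|$. Claims~\ref{sparse} and~\ref{degrees} give $k|W|+3kh=2|E(H)|\le2(k-1)n-2k$. Therefore
\begin{equation}\label{count}
(k+2)h\le(k-2)|W|-2k\le7k-18.
\end{equation}
Thus $h=0$ if $k=3$, $h\le2$ if $k\le5$, $h\le3$ if $k\le8$, and $h\le6$ always. Since $n\le9+h$ is even, the respective bounds on $n$ are $8$, $10$, $12$ and $14$.

\begin{claim}\label{cuts}
If $X$ is odd and $3\le|X|\le n-3$, then $d_H(X)\ge k+2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cuts}]
Otherwise $d_H(X)=k$. Both $H/X$ and $H/\overline X$ have $k$-packings, and in each of them every class contains exactly one edge of $\partial(X)$. After renumbering the classes, the two packings agree on $\partial(X)$ and combine to a $k$-packing of $H$.
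\end{proof}

An odd set $X$ is \textit{bad} for an $f$-factor $J$ if $d_{H-J}(X)\le k-3$. The complement of a bad set is bad, and a single vertex is never bad. By Claim~\ref{cuts}, every bad set satisfies $d_J(X)\ge5$.

\begin{claim}\label{bad}
$H$ has an $f$-factor, and every $f$-factor of $H$ has a bad set.
\end{claim}

\begin{proof}[Proof of Claim~\ref{bad}]
We check that the vector with all entries $1/k$ satisfies the conditions of Theorem~\ref{polytope}. The degree equations hold by Claim~\ref{degrees}. If $F=\emptyset$, then $X$ is odd and $d_H(X)\ge k$. If $|F|=1$, then $X$ is even, so $d_H(X)\ge2$. If $|F|\ge2$, the edges of $F$ alone contribute at least $2(k-1)/k\ge1$. Hence an $f$-factor exists.

Suppose that an $f$-factor $J$ has no bad set. The degrees of $H-J$ are $(k-1)f(v)$, so by parity $H-J$ is a $(k-1)$-graft. Let $X$ be an odd set avoiding $W$. If $|X|=1$, then $d_{H-J}(X)=3(k-1)$. If $|X|\ge3$, then~\eqref{strong} gives $d_{H-J}(X)\ge(k-1)|X|+2k>3(k-1)$. Thus $W$ meets every small set of this $(k-1)$-graft. By the choice of $k$, it has a $(k-1)$-packing. Adding $J$ gives a $k$-packing of $H$.
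\end{proof}

\begin{claim}\label{multiple}
Either $k=4$ and $\mu(H)=2$, or $k\ge5$ and $\mu(H)\ge3$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{multiple}]
Take an $f$-factor $J$ and a bad set $X$. A bad set contained in $W$ has at least five vertices, because at least five edges of $J$ leave it. If $h=0$, then $n\le8$, and this fails for $X$ or $\overline X$. So $h\ge1$ and $k\ge4$. A vertex outside $W$ shows that $3k\le\mu(H)(n-1)$. If $k=4$, then $n\le10$ gives $\mu(H)\ge2$, and equality holds by Claim~\ref{sparse}.

Suppose that $k\ge5$ and $\mu(H)\le2$. Then $3k\le26$, so $k\le8$ and $n\le12$. We may assume that $X\not\subseteq W$. A vertex of $X\setminus W$ has degree $3k-3$ in $H-J$, and at most $k-3$ of these edges leave $X$. At least $2k$ of them lie inside $X$, so $|X|\ge k+1$. Since $|X|$ is odd, $|X|\ge7$. The same would hold for $\overline X$ if it had a vertex outside $W$. Hence $\overline X\subseteq W$, $|\overline X|=5$, $|X|=7$ and $n=12$.

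Now $k+1\le7$ and $h\ge3$, so~\eqref{count} gives $k=6$ and $h=3$. Each of the three vertices of $X\setminus W$ has at least $12$ edges of $H-J$ inside $X$, and so sends two of them to every other vertex of $X$. A vertex of $X\cap W$ then has degree at least $6$ in $H-J$. But its degree there is $k-1=5$.
\end{proof}

Choose $u$ and $v$ joined by $\mu(H)$ edges, and let $e_1$ and $e_2$ be two of these edges. Put $q:=k-4$ and $T':=V(H)\setminus\{u,v\}$.

\begin{claim}\label{partition}
The set $E(H)\setminus\{e_1,e_2\}$ has a partition into sets $F_1,\ldots,F_4,L_1,\ldots,L_q$ such that
\begin{enumerate}
\item[(i)] each $L_i$ is an $f$-factor, and if $q\ge1$, then $L_1$ contains an edge $\ell$ joining $u$ and $v$;
\item[(ii)] each $F_i$ has degree $f(a)$ at every $a\in T'$;
\item[(iii)] at each $a\in\{u,v\}$, the set $F_4$ has degree $f(a)+1$, and $F_1,F_2,F_3$ have degree $f(a)-1$.
\end{enumerate}
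\end{claim}

\begin{proof}[Proof of Claim~\ref{partition}]
Since $\mu(H)\le k-2$, both $u$ and $v$ have neighbors in $T'$. Suppose that together they have only one such neighbor $x$. Their degrees are then at most $2(k-2)$, so both equal $k$. The edges inside $\{u,v,x\}$ split into $k$ paths from $u$ to $v$. Adding one path to each class of a $k$-packing of $H/\{u,v,x\}$ gives a $k$-packing of $H$, a contradiction. Hence there are edges $ux$ and $vy$ with $u,v,x,y$ distinct.

Form $H'$ from $H$ by deleting these two edges, and adding a new edge $e_0$ joining $u$ and $v$ and a new edge $e'$ joining $x$ and $y$. Degrees are unchanged, and no cut loses more than two edges. By Claim~\ref{cuts} and~\eqref{strong}, $H'$ is a $k$-graft in which $W$ meets every small set. It has the same order and size as $H$, and $\mu(H')>\mu(H)$. So $H'$ has a $k$-packing, and by Lemma~\ref{balance} we may assume that its classes are $f$-factors.

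If $e_0$ and $e'$ were in the same class, we could replace them by $ux$ and $vy$ to get a $k$-packing of $H$. So they lie in different classes $A$ and $B$, respectively. Put
\[
F_3:=A\setminus\{e_0\},\qquad F_4:=(B\setminus\{e'\})\cup\{ux,vy\}.
\]
Both are $T'$-joins, and together with the other $k-2$ classes they partition $E(H)$.

If $F_3$ or $F_4$ contained an edge joining $u$ and $v$, then moving that edge to the other of these two sets would give a $k$-packing of $H$. If another class contained two such edges, then moving one to $F_3$ and one to $F_4$ would do the same. Hence the $\mu(H)$ edges joining $u$ and $v$ lie in distinct classes other than $A$ and $B$. For $i=1,2$, obtain $F_i$ by deleting $e_i$ from its class. Let $L_1,\ldots,L_q$ be the remaining classes. If $q\ge1$, then $\mu(H)\ge3$ by Claim~\ref{multiple}, and we number them so that $L_1$ contains a third edge joining $u$ and $v$.
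\end{proof}

The rest of the argument is adapted from the proof of~\cite[Lemma 2.2]{JMS}. Let $F:=F_1\cup\cdots\cup F_4$, and let
\[
\mathcal L:=\{X\subseteq V(H): u\in X,\ v\notin X,\ d_{L_i}(X)=1\text{ for all }1\le i\le q\}.
\]
This family is closed under intersection and union. That is clear if $q=0$. If $q\ge1$ and $X,Y\in\mathcal L$, then $\ell$ is the only edge of $L_1$ leaving $X\cap Y$, and also the only one leaving $X\cup Y$. Both sets are therefore odd, so each $L_i$ has an edge leaving each of them. By~\eqref{sub} applied to $L_i$, it has exactly one.

For vertices $a$ and $b$, write $a\preceq b$ if every member of $\mathcal L$ that contains $a$ also contains $b$. Define a digraph $D$ with vertex set $F$. For distinct $g,g'\in F$, there is an arc $gg'$ if $a\preceq b$ for some end $a$ of $g$ and some end $b$ of $g'$. In particular, two edges of $F$ with a common end are joined by arcs in both directions. Choose edges $s,t\in F_4$ incident with $u$ and $v$, respectively.

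\begin{claim}\label{walk}
$D$ has a directed $(s,t)$-walk. For every $X\in\mathcal L$, every such walk contains an edge of $\partial(X)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{walk}]
Let $Z$ be the set of ends of the edges reachable from $s$ in $D$. Then $u\in Z$, and no edge of $F$ leaves $Z$. Every vertex of $H$ meets $F$, so $a\in Z$ and $a\preceq b$ imply $b\in Z$.

Suppose that $t$ is not reachable, so that $v\notin Z$. Each $a\in Z$ lies in a member of $\mathcal L$, since otherwise $a\preceq v$. The intersection of all members containing $a$ belongs to $\mathcal L$ and equals $\{b:a\preceq b\}$, which is a subset of $Z$. Taking the union over $a\in Z$, we get $Z\in\mathcal L$. The $T'$-join $F_1$ has no edge leaving $Z$, so $|Z\cap T'|$ is even and $|Z|$ is odd. But $d_H(Z)=q+2<k$, a contradiction.

Now let $X\in\mathcal L$, and suppose that a directed $(s,t)$-walk avoids $\partial(X)$. Both ends of $s$ lie in $X$. If both ends of an edge of the walk lie in $X$, then so does one end of the next edge, and hence so does its other end. Thus both ends of $t$ lie in $X$, contrary to $v\notin X$.
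\end{proof}

Give each edge of $F_i$ the color $i$, and apply Theorem~\ref{recolor} to $D$. We obtain a new coloring of $F$ and a directed $(s,t)$-walk that misses some color. Let $M$ be the set of edges of that color, so that $s,t\notin M$.

By Theorem~\ref{recolor}(i), the partition of the edges at each vertex into color classes is unchanged. Thus each new color has degree $f(a)$ at every $a\in T'$. At $u$, the color of $s$ has degree $f(u)+1$ and the other three have degree $f(u)-1$. The same holds at $v$ with $t$ in place of $s$. It follows that all four new color classes are $T'$-joins, and that
\[
J:=M\cup\{e_1\}
\]
is an $f$-factor. By Claim~\ref{bad}, $J$ has a bad set $X$, so $d_{H-J}(X)\le q+1$.

Each $L_i$ has an edge leaving $X$. If $X$ does not separate $u$ and $v$, then $|X\cap T'|$ is odd. Each of the three color classes in $F\setminus M$ then has an edge leaving $X$, and $d_{H-J}(X)\ge q+3$, a contradiction. So, replacing $X$ by $\overline X$ if necessary, $u\in X$ and $v\notin X$. Now $e_2$ also leaves $X$. Hence each $L_i$ has exactly one edge leaving $X$, and $F\setminus M$ has none. Thus $X\in\mathcal L$, while our walk lies in $F\setminus M$ and avoids $\partial(X)$. This contradicts Claim~\ref{walk} and proves the theorem.
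\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\chi'_d(G)>k$. Then $G$ has an edge, so $k\ge1$. Form $G^+$ with $f\equiv d$. Since $k\ge\Gamma_d(G)$, Lemma~\ref{reduction} shows that $G^+$ is a $k$-graft with no $k$-packing. By Theorem~\ref{joins}, it has ten pairwise disjoint small sets, and at least nine of them avoid $z$. By~\eqref{plus}, each of these nine sets $X$ has odd size and satisfies
\[
2e_G(X)>k(d|X|-3)\ge kd(|X|-1)\ge\Delta(G)(|X|-1).\qedhere
\]
\end{proof}

The same proof applies to $f$-colorings with an arbitrary $f\colon V(G)\to\mathbb Z_{>0}$. If $G^+$ is a $k$-graft, then $k$ colors suffice unless there are nine pairwise disjoint sets $X$ with $f(X)$ odd and $2e_G(X)>k(f(X)-3)$. For $f\equiv1$, this recovers the known equality $\chi'_1(G)=\Lambda_1(G)$ for multigraphs with at most eight vertices; see Plantholt and Tipnis~\cite{PT}.

We finish with the applications.

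\begin{corollary}\label{cases}
Let $d\ge3$ be odd, and let $G$ be a multigraph with $n$ vertices. Then $\chi'_d(G)=\Lambda_d(G)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G$ has no nine vertex-disjoint odd cycles;
\item[(ii)] $G$ is non-bipartite and $n<9g_0(G)$;
\item[(iii)] $\mu(G)\,n\le9\Delta(G)$;
\item[(iv)] $G$ is simple and $n<9m$, where $m$ is the least odd integer greater than $\Delta(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $X$ be overfull. If $G[X]$ were bipartite, its smaller side would give $2e_G(X)\le\Delta(G)(|X|-1)$. So $G[X]$ contains an odd cycle, and $|X|\ge g_0(G)$. Moreover,
\[
\Delta(G)(|X|-1)<2e_G(X)\le\mu(G)|X|(|X|-1),
\]
so $\mu(G)|X|>\Delta(G)$. For simple $G$, this gives $|X|\ge m$. In none of the four cases can $G$ have nine pairwise disjoint overfull sets, and Theorem~\ref{main} applies.
\end{proof}

The examples after Lemma~\ref{sharp} show that (i) is best possible, that (ii) is best possible for $g_0(G)\in\{3,5\}$, and that (iv) is best possible whenever $\Delta(G)$ is a multiple of $d$ and is at least $3d$. For regular graphs the threshold improves from nine to ten.

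\begin{corollary}\label{regular}
Let $d\ge3$ be odd, let $k\ge1$, and let $m$ be the least odd integer greater than $kd$. A simple $kd$-regular graph with fewer than $10m$ vertices decomposes into $k$ $d$-factors if and only if at least $k$ edges leave every vertex set of odd size.
\end{corollary}

\begin{proof}
Every $d$-factor has an edge leaving each set of odd size, so the condition is necessary. If it holds, then the graph has even order and is a $k$-graft with every vertex a terminal. A small set has fewer than $3k\le kd$ leaving edges, so it is overfull and has at least $m$ vertices. Hence there are no ten pairwise disjoint small sets. Theorem~\ref{joins} gives a $k$-packing, and by Lemma~\ref{balance} its classes can be taken to be $d$-factors.
\end{proof}

For $k\ge3$, replacing all ten vertices of $P_k$ by the simple blocks of Section~\ref{pre} shows that the bound $10m$ cannot be increased.

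\end{document}
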